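\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newcommand{\m}{\mathcal{M}}
\newcommand{\mt}{\mathcal{M}_t}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\diam}{\operatorname{diam}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Constrained mean curvature flow in Riemannian manifolds]{Volume and area preserving mean curvature flow of convex hypersurfaces in Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the volume and the area preserving mean curvature flow in an arbitrary Riemannian manifold of bounded geometry and dimension $n+1\ge3$. If the initial domain has small volume $V$ and principal curvatures at least $\Lambda V^{1/(n+1)}$, the volume preserving flow exists for all times, stays convex and approaches spheres of constant mean curvature. The same holds for the area preserving flow, with the $n$-th root of the area in place of $V^{1/(n+1)}$. No pinching and no closeness to a sphere are assumed, and the exponents are optimal for the preservation of convexity. The proof rests on a maximum principle for the sum of the smallest principal curvature and a multiple of the inscribed radius.
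\end{abstract}

\maketitle

\section{Introduction}

Let $N$ be a Riemannian manifold of dimension $n+1\geq3$ with bounded geometry. This means that $N$ is complete, has positive injectivity radius, and that its curvature tensor and each of its covariant derivatives are bounded. Closed manifolds and the hyperbolic space are examples. Let $\Omega_0\subset N$ be a compact connected domain with smooth boundary $\m_0=F_0(\m)$. We let the boundary move by
\begin{equation}\label{fl}
\partial_tF=(h(t)-H)\,\nu,\qquad F(\cdot,0)=F_0,
\end{equation}
where:
\begin{itemize}
\item $\nu$ is the outer unit normal of $\mt=F(\m,t)$, and $H=\lambda_1+\dots+\lambda_n$ is the sum of its principal curvatures $\lambda_1\le\dots\le\lambda_n$;
\item writing $A_t$ for the area of $\mt$ and $V_t$ for the enclosed volume, the function $h$ and a length $\rho$ are given either by
\begin{equation}\label{vpr}
h=\frac1{A_t}\int_{\mt}H\,d\mu,\qquad \rho=V_0^{1/(n+1)},
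\end{equation}
or by
\begin{equation}\label{apr}
h=\frac{\int_{\mt}H^2\,d\mu}{\int_{\mt}H\,d\mu},\qquad \rho=A_0^{1/n}.
\end{equation}
\end{itemize}
The first choice preserves the volume and the second one the area. In both cases $\rho$ is comparable to the radius of the sphere that one expects in the limit.

Our main result extends the convergence theorem for convex hypersurfaces from the Euclidean space to every such $N$.

\begin{theorem}\label{main}
There are constants $\Lambda$ and $C$, depending only on $N$, with the following property. If
\begin{equation}\label{hyp}
\min\{1,\lambda_1\}\ \geq\ \Lambda\rho\qquad\text{on }\m_0,
\end{equation}
then the flow \eqref{fl} with \eqref{vpr} (resp.\ \eqref{apr}) has a unique smooth solution for $t\in[0,\infty)$, and:
\begin{enumerate}
\item every $\mt$ is an embedded sphere with $\lambda_1\ge\frac34\Lambda\rho$;
\item $H-h$ tends to zero uniformly together with all its derivatives, and for large $t$ we have $h\ge 1/(C\rho)$ and $|\lambda_i-h/n|\le C\rho$ for all $i$;
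\item if $N$ is closed, every sequence $t_j\to\infty$ has a subsequence along which $\mt$ converges smoothly to an embedded sphere of constant mean curvature with the same volume (resp.\ area) as $\m_0$. If moreover the metric is real analytic, the whole flow converges.
\end{enumerate}
\end{theorem}

Condition \eqref{hyp} holds whenever $\lambda_1$ exceeds a constant depending on $N$ (Remark \ref{large}). It is much weaker than that: for every $\kappa>0$, it holds for all domains with $\lambda_1\geq\kappa$ and $\rho$ small enough. It gives no bound on $\lambda_n/\lambda_1$, nor on the ratio between diameter and inradius. Thus long needles and thin discs are allowed, and the rescaled initial data do not form a compact family. The power of $\rho$ in \eqref{hyp} cannot be improved.

\begin{theorem}\label{sharp}
Let $\gamma>1$. For each of the two flows there are domains in the unit sphere $\mathbb S^{n+1}$, with $\rho$ arbitrarily small and $\lambda_1\geq\rho^\gamma$, for which the solution does not remain convex.
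\end{theorem}

In the hyperbolic space Theorem \ref{main} applies to hypersurfaces which are far from being convex by horospheres. By part (2) they become so after some time, and then \cite[Theorem 1.1]{BP} gives the following.

\begin{cor}
If $N$ is a hyperbolic space and \eqref{hyp} holds with $\Lambda$ large enough, then the solution converges smoothly and exponentially to a geodesic sphere.
\end{cor}

In the Euclidean space, the convergence of convex hypersurfaces is due to Huisken \cite{Hu87} for \eqref{vpr} and to McCoy \cite{Mc} for \eqref{apr}. For the flow without constraint, Huisken \cite{Hu86} proved a convergence theorem for sufficiently convex hypersurfaces in any Riemannian manifold. He pointed out in \cite{Hu87} that the constrained flow does not extend in the same way: the nonlocal term pushes the flat parts outwards, and this can destroy convexity even in the sphere.

The subsequent results are of two kinds. The first kind uses an ambient space of constant curvature. In the hyperbolic space, Cabezas-Rivas and Miquel \cite{CM} treated hypersurfaces that are convex by horospheres, and Bertini and Pipoli \cite{BP} extended their theorem to non homogeneous speeds and to both constraints. Other speeds and other convexity conditions appear in \cite{AW,ACW,WYZ}. The second kind allows a general metric, but requires the initial datum to be almost round. Alikakos and Freire \cite{AF} and Miglioranza \cite{Mi} start close to a small geodesic sphere, and Huisken and Yau \cite{HY} from a large coordinate sphere in an asymptotically flat end. To our knowledge, Theorem \ref{main} is the first convergence result for these flows which needs neither a special ambient space nor an almost round initial datum. Unlike \cite{BP}, it concerns only the speed $H$.

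The idea is that a flat part which moves outwards makes the domain thicker, while the constraint bounds the thickness by $C\rho$. The loss of convexity can therefore be charged to the growth of the inscribed radius $r$. We prove that, up to small errors,
\[
(\partial_t-\Delta)r\ \ge\ h-|S|^2r,
\]
where $S$ is the Weingarten operator. We then apply the maximum principle essentially to $\lambda_1+\beta(t)r$, with a weight $\beta$ that depends on the area. The inscribed radius comes from the noncollapsing theory of the mean curvature flow \cite{SW,An}. Our computation of its evolution follows the two-point method of Andrews \cite{An}, Andrews, Langford and McCoy \cite{ALM} and, for a curved ambient space, Brendle \cite{Br}. It is given in full, since we need the forcing term and a particular form of the errors.

Section 2 contains the estimates on small convex domains and the evolution equations. In Section 3 we prove that convexity is preserved, which is the main step. Section 4 bounds the curvature and gives the long time existence. Section 5 completes the proof of Theorem \ref{main}, and Section 6 proves Theorem \ref{sharp}.

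\section{Preliminaries}

\subsection*{Notation}
We write $\bar\nabla$, $R$ and $\Ric$ for the connection, the curvature tensor and the Ricci tensor of $N$. The sign is such that the Jacobi equation reads $J''=-R(J,u)u$. On a hypersurface, $\nabla$ and $\Delta$ are the induced connection and Laplacian, $S=\bar\nabla\nu$, and $v^\top$ is the tangential part of a vector $v$. We put $\PP=\partial_t-\Delta$.

The letters $c,C$ and the symbol $O(\cdot)$ involve positive constants which depend only on $N$. In particular they do not depend on $\Lambda$ or on the initial datum.

\subsection*{Small convex domains}
In this subsection $\Omega$ is a compact connected domain with smooth boundary $M$, volume $V$, area $A$ and inradius $\varrho$. We set $\ell=\min\{V^{1/(n+1)},A^{1/n}\}$.

\begin{lem}\label{small}
There is $c_0>0$ such that, if $\lambda_1\geq\lambda$ on $M$ for some $\lambda\in(0,1]$ and $\ell\le c_0\lambda$, then $\Omega$ is geodesically convex and
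\[
\varrho\le C\ell,\qquad V\le CA\varrho,\qquad \diam\Omega\le C\sqrt{\ell/\lambda}.
\]
\end{lem}

\begin{proof}
Let $\delta$ be the distance from $M$, as a function on $\Omega$. Since $H>0$, the Jacobian of the inner normal exponential map is at most $C$ up to the cut locus and up to distance $1$. Hence $|\{\delta\le s\}|\le CAs$ for $s\le1$. If $s\le\min\{\varrho,1/2\}$, a ball of radius $s$ centered on $\{\delta=s\}$ lies in $\{\delta\le2s\}$. So $cs^{n+1}\le\min\{V,CAs\}$, that is $s\le C\ell$. For $c_0$ small this gives the first two inequalities.

As $M$ is strictly convex, a shortest path in $\Omega$ between two interior points is a geodesic $\gamma:[0,L]\to\Omega\setminus M$. Let $f=\delta\circ\gamma$. We apply the second variation formula to a shortest segment from $\gamma(s)$ to $M$, with a variation whose normal part is parallel. This gives, in the sense of upper barriers,
\[
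f''\le-(\lambda-Cf)(1-f'^2)\le-\tfrac\lambda2(1-f'^2).
\]
Thus $f$ is concave, with values in $[0,\varrho]$. If $L\geq8\varrho$, then $|f'|\le1/2$ on $[L/4,3L/4]$. There $f''\le-3\lambda/8$, so that $c\lambda L^2\le\varrho$. In any case $L\le C\sqrt{\ell/\lambda}$. For $c_0$ small this is less than the injectivity radius, so $\gamma$ is the minimizing geodesic of $N$.
\end{proof}

\begin{rem}\label{large}
If $\lambda_1\ge\lambda$ with $\lambda$ large, then $\varrho\le2/\lambda$ by comparison of focal distances. The second part of the proof then gives $\diam\Omega\le C/\lambda$. Moreover $\Omega$ is a Euclidean convex body in normal coordinates. Hence $V^{1/(n+1)}+A^{1/n}\le C/\lambda$, and \eqref{hyp} holds.
\end{rem}

For $q\in\Omega$ we define
\[
X=\tfrac12\bar\nabla\big(\operatorname{dist}(q,\cdot)^2\big),\qquad\sigma=\langle X,\nu\rangle .
\]
We take $c_0$ so small that on $\Omega$ we have $\frac12\le\bar\nabla X\le2$ and $|\bar\nabla^2X|\le C$. We may also assume that normal coordinates centered at any point of $\Omega$ distort distances in $\Omega$ by a factor at most $2$.

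\begin{lem}\label{geo}
Under the assumptions of Lemma \ref{small}:
\begin{enumerate}
\item if $B(q,s)\subset\Omega$, then $\sigma\ge s/2$ on $M$;
\item $cV/A\le\varrho\le CV/A$ and $V\le CA^{(n+1)/n}$;
\item $\int_M\sigma\le CV$ and $A\le C\int_MH\sigma$;
\item $A^{(n-1)/n}\le C\int_MH$.
\end{enumerate}
\end{lem}

\begin{proof}
In normal coordinates centered at $x\in M$, the domain lies on one side of $T_xM$. It contains the Euclidean ball of radius $s/2$ about the point $q$, whose coordinate vector is $-X(x)$. This proves (1).

Part (3) follows from $\int_M\sigma=\int_\Omega\operatorname{div}X$ and $\int_MH\sigma=\int_M\operatorname{div}_MX$. Taking $q$ to be the center of an inball, (1) and (3) give $\varrho A\le CV$. The rest of (2) follows from Lemma \ref{small}.

In a normal chart the Euclidean mean curvature of $M$ is bounded by $C(H+1)$. The Michael--Simon inequality \cite{MS}, applied to the constant function, gives $A^{(n-1)/n}\le C\int_M(H+1)$. Since $A\le C\int_MH$ by (3), we obtain (4).
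\end{proof}

\subsection*{Short time existence and evolution equations}
For a strictly convex initial datum, \eqref{fl} has a unique smooth solution on a maximal interval $[0,T)$, see \cite{Hu87,Mc,AF}. We use the following standard formulas, which are obtained as in \cite{Hu86,Hu87}. By the Codazzi equation, $\nabla S$ is totally symmetric up to terms $O(1)$, and
\[
\Delta\nu=\nabla H-|S|^2\nu+\Ric(\nu)^\top .
\]
Simons' identity reads
\begin{equation}\label{simons}
\nabla^2H=\Delta S+|S|^2S-HS^2+O(1+|S|).
\end{equation}

\begin{prop}\label{ev}
Along the flow \eqref{fl}, as long as $H>0$, we have
\begin{align*}
\PP\nu&=|S|^2\nu-\Ric(\nu)^\top,\\
\PP H&=\big(|S|^2+\Ric(\nu,\nu)\big)(H-h),\\
\PP S&=|S|^2S-hS^2+O(1+h+|S|).
\end{align*}
In case \eqref{vpr}, $V_t$ is constant and $\frac d{dt}A_t=-\int_{\mt}(H-h)^2$. In case \eqref{apr}, $A_t$ is constant and $h\frac d{dt}V_t=\int_{\mt}(H-h)^2$. In both cases $A_t^{-1}\int_{\mt}H\le h\le\max_{\mt}H$.
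\end{prop}

\section{Preservation of convexity}

From now on we assume \eqref{hyp} and write $\kappa=\Lambda\rho\le1$. Let $[0,T^*)\subset[0,T)$ be the maximal interval on which $\mt$ is embedded, bounds a domain $\Omega_t$, and satisfies $\lambda_1>\kappa/2$. On this interval $\ell\le\rho$. So for $\Lambda$ large Lemmas \ref{small} and \ref{geo} apply to $\Omega_t$ with $\lambda=\kappa/2$, and they give
\begin{equation}\label{bounds}
\frac{V_t}{A_t}\le C\rho,\qquad V_tA_t^{-(n-1)/n}\le C\rho^2,\qquad h\ge cA_t^{-1/n}.
\end{equation}

For $x,y\in\mt$ let $w=w(x,y)=\exp_x^{-1}y$. By convexity $\langle w,\nu(x)\rangle\le0$. The \emph{inscribed radius} $r(x,t)$ is the largest $s$ such that
\begin{equation}\label{Z}
\tfrac12|w|^2+s\langle w,\nu(x)\rangle\geq0\qquad\text{for all }y\in\mt .
\end{equation}
Equivalently, $1/r$ is the supremum of $-2\langle w,\nu\rangle/|w|^2$ over $y\neq x$. As $y\to x$ in the unit direction $e$, this quotient tends to $\langle Se,e\rangle$. Hence $r$ is positive and continuous, and $r\lambda_n\le1$.

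Inequality \eqref{Z} says that the ball of $T_xN$ with center $-s\nu$ and radius $s$ is contained in $\exp_x^{-1}\Omega_t$. So Lemma \ref{geo}(2) provides a constant $C_1$, depending only on $N$, such that
\begin{equation}\label{rup}
r\le C_1V_t/A_t\le C\rho .
\end{equation}
In particular $r$ is as small as we wish when $\Lambda$ is large.

\begin{prop}\label{inscribed}
Let $0<t_0<T^*$. Let $s$ be a smooth function with $s\le r$ near $(x,t_0)$ for $t\le t_0$, and with $s=r$ at $(x,t_0)$. If $\Lambda$ is large, then at that point
\begin{equation}\label{rev}
\PP s\ \geq\ \tfrac12h-s|S|^2-Cs(1+|\nabla s|).
\end{equation}
\end{prop}

\begin{proof}
The function
\[
Z=\tfrac12|w|^2+s\langle w,\nu\rangle
\]
of two points of $\m$ and of time is nonnegative when the first point is near $x$ and $t\le t_0$ is near $t_0$. In the same region $0\le sS\le I$. We distinguish two cases.

\smallskip
\emph{Case 1: $Z(x,y,t_0)=0$ for some $y\neq x$.}
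We identify $T_yN$ with $T_xN$ by parallel transport. Quantities without a subscript are evaluated at $x$. Put $d=|w|$, $\hat w=w/d$ and $w=w^\top+w_\nu\nu$. From $Z=0$ we get
\begin{equation}\label{wnu}
w_\nu=-\frac{d^2}{2s},\qquad d\le2s,
\end{equation}
and the unit vector $\nu':=\nu+w/s$ is the reflection of $\nu$ in the hyperplane $w^\perp$.

For $U=(u,v)\in T_xN\times T_yN$ with $|U|\le2$, let $\nabla_Uw$ and $\nabla^2_Uw$ be the first and second covariant derivatives of $w$ along the geodesic of $N\times N$ with velocity $U$. Then
\begin{equation}\label{dw}
\nabla_Uw=v-u+O(d^2),\qquad\nabla_U^2w=O(d),\qquad\nabla^2_{(u,u)}w=-R(w,u)u+O(d^2).
\end{equation}
The first formula follows from the Jacobi equation along the segment $xy$. It implies that $\nabla^2w$ vanishes on the diagonal, which gives the second. For the third, when the two points move with parallel initial velocities, $w$ agrees to first order in $d$ with a Jacobi field along the geodesic traced by $x$. Moreover,
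\begin{equation}\label{exact}
\nabla_Uw=v-u\quad\text{and}\quad\nabla_U^2w=0\qquad\text{if $u$ and $v$ are multiples of $w$.}
\end{equation}
The derivative of $Z$ with $s\nu$ kept parallel is the linear form
\[
\zeta(U)=s\langle\nu',\nabla_Uw\rangle=s\langle\nu',v-u\rangle+O(sd^2).
\]

We first use that $(x,y)$ is a critical point of $Z$. The form $\zeta(0,\cdot)$ vanishes on $T_y\m_{t_0}$. It is nonnegative on $\nu_y$, because the inscribed ball lies inside the domain. Hence $\nu_y=\nu'+O(d^2)$, and by \eqref{wnu}
\begin{equation}\label{hterm}
\zeta(\nu,\nu_y)=-w_\nu+O(sd^2)=|w_\nu|\big(1+O(s^2)\big).
\end{equation}
Differentiating $Z$ in the first point, we find
\begin{equation}\label{crit}
p:=(I-sS)w^\top=w_\nu\nabla s+E,
\end{equation}
where $E$ is the tangent vector defined by $\langle E,u\rangle=s\langle\nu',\nabla_{(u,0)}w+u\rangle$. We have $|E|=O(sd^2)$. By \eqref{exact}, the expression defining $E$ vanishes for $u=w$. Since $w^\top=w-w_\nu\nu$, it follows that
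\begin{equation}\label{Ew}
\langle E,w^\top\rangle=O(|w_\nu|sd^2)=O(d^4).
\end{equation}

Choose an orthonormal basis $e_1,\dots,e_n$ of $T_x\m_{t_0}$ such that $\langle e_1,w\rangle\geq0$ and $e_i\perp w$ for $i\geq2$. The reflections of these vectors in $w^\perp$ span $\nu'^\perp$. So there is an orthonormal basis of $T_y\m_{t_0}$ of the form
\[
v_i=e_i-2\langle e_i,\hat w\rangle\hat w+O(d^2).
\]
Let $U_i=(e_i,v_i)$. We move the two points along the geodesics of $\m_{t_0}$ with velocities $e_i$ and $v_i$, and sum the second derivatives of $Z$. This gives
\[
0\le I_1+s\sum_i\langle\nu',\nabla^2_{U_i}w\rangle-\zeta(H\nu,H_y\nu_y)+\langle w,\Delta(s\nu)\rangle,
\]
where
\[
I_1=\sum_i\Big(|\nabla_{U_i}w|^2+2\big\langle\nabla_{U_i}w,(\nabla_is)\nu+sSe_i\big\rangle\Big).
\]
On the other hand,
\[
0\geq\partial_tZ=\zeta\big((h-H)\nu,(h-H_y)\nu_y\big)+\langle w,\partial_t(s\nu)\rangle .
\]
When we subtract, the terms with $H$ and $H_y$ cancel. By the equation for $\nu$ in Proposition \ref{ev} we obtain
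\begin{equation}\label{key}
0\ \geq\ h\,\zeta(\nu,\nu_y)+w_\nu\big(\PP s+s|S|^2\big)-I_1-I_2-I_3,
\end{equation}
with
\[
I_2=s\sum_i\langle\nu',\nabla^2_{U_i}w\rangle+s\Ric(\nu,w^\top),\qquad I_3=2\langle Sw^\top,\nabla s\rangle .
\]
We claim that each of $I_1,I_2,I_3$ is at most $Cd^2(1+|\nabla s|)$.

We have $\nabla_{U_i}w=-2\langle e_i,\hat w\rangle\hat w+O(d^2)$ and $s|S|\le\sqrt n$. Therefore
\[
I_1=\frac4{d^2}\big\langle p-w_\nu\nabla s,\,w^\top\big\rangle+O(d^2)(1+|\nabla s|).
\]
The first term is $O(d^2)$ by \eqref{crit} and \eqref{Ew}.

In $I_2$ we may replace $s\nu'$ by $s\nu$, with an error $O(d^2)$. For $i\geq2$ we have $U_i=(e_i,e_i)+O(d^2)$, so
\[
\nabla^2_{U_i}w=-R(w,e_i)e_i+O(d^2).
\]
For $i=1$ we have $U_1=(\hat w,-\hat w)+O(d/s)$ by \eqref{wnu}. Hence, by \eqref{dw} and \eqref{exact}, both $\nabla^2_{U_1}w$ and $R(w,e_1)e_1$ are $O(d^2/s)$. Summing up,
\[
I_2=-s\Ric(\nu,w)+s\Ric(\nu,w^\top)+O(d^2)=O(d^2).
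\]

Finally, \eqref{crit} gives
\[
I_3=\frac2{|w_\nu|}\big(\langle Sw^\top,E\rangle-\langle Sw^\top,p\rangle\big).
\]
Here $\langle Sw^\top,p\rangle\geq0$, because $0\le sS\le I$. Moreover, by \eqref{crit} and \eqref{Ew},
\[
s\langle Sw^\top,E\rangle=\langle w^\top-p,E\rangle=O(d^4)(1+|\nabla s|).
\]
As $s|w_\nu|=d^2/2$, the claim follows.

We now divide \eqref{key} by $|w_\nu|=d^2/(2s)$ and use \eqref{hterm}. We obtain
\[
\PP s+s|S|^2\geq h(1-Cs^2)-Cs(1+|\nabla s|),
\]
which implies \eqref{rev}.

\smallskip
\emph{Case 2: $Z(x,y,t_0)>0$ for all $y\ne x$.}
Then $k:=1/s$ equals $\lambda_n$ at $(x,t_0)$. Let $e_1,\dots,e_n$ be principal directions at this point. Let $y(\varepsilon)$ be the geodesic of $\m_{t_0}$ with initial velocity $e_n$. In normal coordinates of $N$ at $x$ one finds
\[
|w|^2=\varepsilon^2+O(\varepsilon^4),\qquad
\langle w,\nu\rangle=-\tfrac12\lambda_n\varepsilon^2-\tfrac16\nabla_nS_{nn}\,\varepsilon^3+O(\varepsilon^4),
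\]
where in this line the constants may depend on the hypersurface. Since $Z\geq0$, we get $\nabla_nS_{nn}=0$.

The tensor $kI-S$ is nonnegative near $(x,t_0)$ for $t\le t_0$, and $e_n$ is a null vector. So $\nabla_jk=\nabla_jS_{nn}$ for all $j$. In particular $\nabla_nk=0$, and the Codazzi equation gives
\[
\sum_{j<n}(\nabla_nS_{nj})^2\geq|\nabla k|^2-C|\nabla k| .
\]
Extend $e_n$ to a vector field $e$ which satisfies, at $x$, $\nabla_ie=0$ for $i<n$ and $\nabla_ne=\sum_{j<n}\Gamma_je_j$, where $\Gamma_j=\nabla_nS_{nj}/k$. The function $\langle(kI-S)e,e\rangle$ has a zero minimum at $(x,t_0)$. Hence
\begin{align*}
0&\geq\PP k-(\PP S)_{nn}+4\sum_{j<n}\Gamma_j\nabla_nS_{nj}-2\sum_{j<n}\Gamma_j^2(k-\lambda_j)\\
&\geq\PP k-(\PP S)_{nn}+\frac2k|\nabla k|^2-\frac Ck|\nabla k| .
\end{align*}
Since $\PP s=-k^{-2}\PP k-2k^{-3}|\nabla k|^2$, Proposition \ref{ev} yields
\[
\PP s\geq-s^2(\PP S)_{nn}-Cs|\nabla s|\geq h-s|S|^2-Cs^2(1+h+|S|)-Cs|\nabla s| .
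\]
This gives \eqref{rev}, because $s$ is small and $s|S|\le\sqrt n$.
\end{proof}

We can now prove the main estimate. The weight $\beta$ below has two parts. The constant part absorbs the ambient curvature terms that are proportional to $h$. The second part absorbs the remaining ones, and is needed for thin wide domains, on which $h$ is comparatively small.

\begin{prop}\label{convex}
If $\Lambda$ is large enough, then $\lambda_1\geq\frac34\kappa$ on $[0,T^*)$.
\end{prop}

\begin{proof}
For a constant $K\geq1$ to be chosen, and with $C_1$ as in \eqref{rup}, let
\[
\beta(t)=K\Big(1+\frac{A_t^{1/n}}{\kappa}\Big),\qquad
m(t)=\kappa+C_1\int_0^t\frac{V_\tau}{A_\tau}\,\beta'(\tau)\,d\tau .
\]
Both functions are nonincreasing, and they are constant in case \eqref{apr}. In case \eqref{vpr}, an integration and \eqref{bounds} give
\[
\kappa-m(t)=\frac{C_1KV_0}{(n-1)\kappa}\Big(A_t^{-\frac{n-1}n}-A_0^{-\frac{n-1}n}\Big)\le\frac{CK\rho^2}\kappa .
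\]
In both cases, \eqref{bounds} and \eqref{rup} give $\beta r\le CK(\rho+\rho^2/\kappa)$. Recall that $\rho=\kappa/\Lambda$. So, once $K$ is fixed, we can take $\Lambda$ so large that
\begin{equation}\label{mb}
\tfrac78\kappa\le m\le\kappa,\qquad\beta r\le\tfrac18\kappa .
\end{equation}
In particular $r\le1/8$. Let $\Phi(s)=s-s^2$, so that $\frac12\le\Phi'\le1$ on $[0,\frac14]$. We claim that
\begin{equation}\label{claim}
\lambda_1+\beta\,\Phi(r)>m\qquad\text{on }[0,T^*).
\end{equation}
By \eqref{mb}, this proves the proposition.

Inequality \eqref{claim} holds at $t=0$. Suppose that equality occurs for the first time at $(x,t_0)$. At this point $\frac34\kappa\le\lambda_1\le\kappa\le1$. Extend an eigenvector of $\lambda_1$ to a unit vector field $e$ with $\nabla e=0$ at $(x,t_0)$, and set $\tilde\lambda=\langle Se,e\rangle\geq\lambda_1$. By Proposition \ref{ev}, at $(x,t_0)$,
\[
\PP\tilde\lambda\geq|S|^2\lambda_1-C(1+h+|S|).
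\]
Define a smooth function $s$ near $(x,t_0)$, with values in $(0,\frac14)$, by
\[
\tilde\lambda+\beta\,\Phi(s)=m .
\]
Then $s\le r$ for $t\le t_0$, with equality at $(x,t_0)$, so Proposition \ref{inscribed} applies. We obtain
\[
\PP\Phi(s)=\Phi'(s)\PP s+2|\nabla s|^2\geq\tfrac14h-s|S|^2-Cs,
\]
where we absorbed $Cs|\nabla s|$ in $2|\nabla s|^2$. Applying $\PP$ to the equation which defines $s$, we get
\[
m'\geq\beta'\Phi(s)+|S|^2(\lambda_1-\beta s)+\tfrac14\beta h-C\beta s-C(1+h+|S|).
\]
Since $\beta'\le0$ and $\Phi(s)\le C_1V_t/A_t$, we have $\beta'\Phi(s)\geq m'$. Using \eqref{mb}, we conclude that
\[
0\geq\tfrac12\kappa|S|^2+\tfrac14\beta h-C(1+h+|S|)\geq\tfrac14\beta h-Ch-\frac C\kappa .
\]
By the last inequality in \eqref{bounds}, $\beta h\geq Kh+cK/\kappa$. The constants $c,C$ here do not depend on $K$ or $\Lambda$. We therefore reach a contradiction if $K$ is large enough, depending only on $N$.
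\end{proof}

\section{Long time existence}

In this section we fix $\Lambda$ as above. Constants denoted by $C'$ may also depend on $\m_0$. The argument is the one introduced by Tso \cite{Ts}, and used for constrained flows in \cite{CM,BP}.

\begin{prop}\label{upper}
We have $H\le C'$ on $[0,T^*)$.
\end{prop}

\begin{proof}
The ratio $V_t/A_t$ is nondecreasing. By Lemma \ref{geo}(2) there is $b>0$, independent of $t$, such that every $\Omega_t$ contains a ball of radius $2b$.

Fix $\bar t<T^*$ and a ball $B(q,2b)\subset\Omega_{\bar t}$. At a point of $\mt$ closest to $q$, at distance $\delta$, we have $H\le2n/\delta$. Since $h>0$, the distance of $q$ from $\mt$ satisfies $(\delta^2)'\geq-4n$. Hence $B(q,b)\subset\Omega_t$ for $\bar t\le t<\min\{\bar t+\tau,T^*\}$, where $\tau=b^2/(2n)$. On this interval $\sigma\geq b/2$, by Lemma \ref{geo}(1).

From the equation for $\nu$ we compute
\[
\PP\sigma=|S|^2\sigma+h\langle\bar\nabla_\nu X,\nu\rangle-2\sum_i\langle\bar\nabla_{e_i}X,Se_i\rangle+O(1)\geq|S|^2\sigma-C(H+1).
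\]
At points where $H$ is large we have $|S|^2+\Ric(\nu,\nu)>0$, and therefore $\PP H\le(|S|^2+C)H$. Let $Q=H/(\sigma-b/4)$. At a spatial maximum where $Q$ is large,
\[
\partial_tQ\le Q\left(C+\frac{C(H+1)-\frac b4|S|^2}{\sigma-b/4}\right).
\]
Since $|S|^2\geq H^2/n$ and $b/4\le\sigma-b/4\le C$, the right side is at most $-Q^2$ when $Q\geq C'$.

It follows that $Q\le\max\{C',(t-\bar t)^{-1}\}$ on the interval. For $\bar t=0$ we also have $Q\le\max\{C',\max_{\m_0}Q\}$. As $\bar t$ is arbitrary and $\sigma\le C$, the proposition follows.
\end{proof}

\begin{theorem}\label{long}
We have $T^*=T=\infty$, and all the covariant derivatives of $S$ are bounded uniformly in time.
\end{theorem}

\begin{proof}
By convexity and Proposition \ref{upper}, $|S|$ and $h$ are bounded on $[0,T^*)$. The function $h$ has no space derivatives, so the usual induction bounds every $|\nabla^kS|$, as in \cite{Hu86,Hu87}.

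If $T^*$ were finite, the hypersurfaces would converge smoothly as $t\to T^*$. For $t$ near $T^*$ they are radial graphs about a fixed point, with $\sigma\geq b/2$, so the limit is embedded. It satisfies $\lambda_1\geq\frac34\kappa$ by Proposition \ref{convex}. The short time existence theorem would then contradict the maximality of $T^*$.
\end{proof}

Radial graphs are spheres, so part (1) of Theorem \ref{main} is proved.

\section{Convergence to a sphere of constant mean curvature}

\subsection*{The asymptotic shape}
The quantities $A_t$, $V_t$ and $h$ are bounded. By Proposition \ref{ev},
\[
\int_0^\infty\!\!\int_{\mt}(H-h)^2\,d\mu\,dt<\infty .
\]
By Theorem \ref{long}, the inner integral has bounded time derivative, so it tends to zero. Interpolating with the bounds on $\nabla^kS$, we see that $H-h$ tends to zero uniformly with all its derivatives.

By Lemma \ref{geo}(3) and \eqref{bounds}, we have $\max_{\mt}H\geq cA_t/V_t\geq c/\rho$. So for large $t$ we have $H\geq c/\rho\geq1$ everywhere, and also $h\ge c/\rho$ and $|\nabla^2H|\le1$. For such a time, consider a point where $\lambda_1$ attains its minimum over $\mt$. There $\langle(\Delta S)e_1,e_1\rangle\geq0$, so \eqref{simons} gives
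\[
CH\geq\lambda_1\big(|S|^2-H\lambda_1\big)\geq\frac Hn\,\lambda_1(H-n\lambda_1).
\]
Thus $\lambda_1(H-n\lambda_1)\le C$ at this point. Since $\lambda_1\geq\frac34\Lambda\rho$, we get
\[
H-n\lambda_1\le\frac C{\Lambda\rho}\le\frac H2
\]
if $\Lambda$ is large. Then $\lambda_1\geq H/(2n)\geq c/\rho$, and the same inequality improves to $H-n\lambda_1\le C\rho$.

As $H-h\to0$, it follows that $\lambda_1\geq h/n-C\rho$ on all of $\mt$ for large $t$. The upper bound $\lambda_n\le h/n+C\rho$ follows by taking the trace. This proves part (2) of Theorem \ref{main}.

\subsection*{Smooth convergence}
Suppose now that $N$ is closed. The hypersurfaces $\mt$ are radial graphs with $\sigma\geq b/2$ and with uniform bounds on all the derivatives of $S$. So every sequence of times tending to infinity has a subsequence along which they converge smoothly to an embedded sphere $\Sigma$. Its mean curvature is a constant $H_\infty>0$, and it satisfies the constraint.

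Assume in addition that the metric is real analytic. Then $\Sigma$ is analytic too. Let $A(u)$ and $V(u)$ be the area and the enclosed volume of the normal graph of $u$ over $\Sigma$. On a neighbourhood of $(0,H_\infty)$ in $C^{2,1/2}(\Sigma)\times\mathbb R$ define
\[
\mathcal G(u,\eta)=A(u)-\eta\,(V(u)-V_0),\qquad\text{resp.}\qquad\mathcal G(u,\eta)=\eta^{-1}(A(u)-A_0)-V(u).
\]
This functional is analytic and has a critical point at $(0,H_\infty)$. Its Hessian there is a finite rank extension of a multiple of the Jacobi operator, hence Fredholm of index zero. The \L ojasiewicz--Simon inequality \cite{Si,FM} gives $\theta\in(0,\frac12]$ such that, near this point,
\[
|\mathcal G-\mathcal G(0,H_\infty)|^{1-\theta}\le C'\|\mathcal G'\|_{L^2\times\mathbb R}.
\]

Let $G(t)$ be $A_t$ in case \eqref{vpr} and $-V_t$ in case \eqref{apr}. It is nonincreasing, with limit $G_\infty=\mathcal G(0,H_\infty)$. If $G(t)=G_\infty$ at some time, the flow is stationary from then on, so we may assume $G>G_\infty$. While $\mt$ is the graph of a small function $u_t$, we have $\mathcal G(u_t,h(t))=G(t)$, and the norm of $\mathcal G'(u_t,h(t))$ is at most $C'\|H-h\|_{L^2}$. By Proposition \ref{ev},
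\[
\|\partial_tu_t\|_{L^2}\le C'\|H-h\|_{L^2}\le-C'\frac d{dt}(G-G_\infty)^\theta .
\]
Start from a late time at which $\mt$ is close to $\Sigma$. Then the total variation of $u_t$ in $L^2$ is small. By interpolation with Theorem \ref{long}, $u_t$ never leaves the neighbourhood, and it converges smoothly to zero. This completes the proof of Theorem \ref{main}.

\section{Optimality of the convexity condition}

The examples below quantify the mechanism described by Huisken in \cite{Hu87}.

\begin{proof}[Proof of Theorem \ref{sharp}]
Fix $\delta>0$ with $1+3\delta<\gamma$. For $D>0$ small put $b=D^{1+\delta}$. Let $\mathcal E\subset\mathbb R^{n+1}$ be the solid ellipsoid centered at the origin with $n$ semiaxes equal to $D$ and one equal to $b^3$. Let $\Omega_0\subset\mathbb S^{n+1}$ be the image of $\mathcal E+B(0,b)$ under central projection. We use the coordinates $x$ of this projection, in which the Euclidean and the spherical principal curvatures are comparable.

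The radii of curvature of $\mathcal E+B(0,b)$ are those of $\mathcal E$ increased by $b$. Hence
\[
\frac{cb^3}{D^2}\le\lambda_i\le\frac Cb\quad\text{on }\m_0,\qquad H\le\frac{Cb^3}{D^2}\quad\text{on }\m_0\cap\{|x|\le D/2\}.
\]
Since $\rho\le CD$ and $b^3/D^2=D^{1+3\delta}$, we have $\lambda_1\geq\rho^\gamma$ for $D$ small.

Suppose that the solution remains convex. Then $|S|\le H$ and $\PP H\le(H^2+n)H$. So there is $t_1=cb^2$ such that the solution exists on $[0,t_1]$, with $H\le C/b$ and $h\le C/b$. During this time each point moves by at most $Cb$, so the diameter stays below $CD$. The identity $\int H\sigma=\int\operatorname{div}_{\mt}X$ then gives $h\geq c/D$. Therefore
\[
\PP H=(|S|^2+n)(H-h)\le C_2b^{-2}H-c/D
\]
for some constant $C_2$, and $\tilde H=e^{-C_2t/b^2}H$ satisfies $\PP\tilde H\le-c/D$ on $[0,t_1]$.

Let $\psi=\exp\big(b^{-1}\sqrt{|x|^2+b^2}\big)$. Then
\[
\PP\psi=h\,\partial_\nu\psi-\sum_i\bar\nabla^2\psi(e_i,e_i)\geq-C_3b^{-2}\psi
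\]
for some constant $C_3$. The maximum principle gives
\[
\tilde H\le\frac{Cb^3}{D^2}+\frac Cb\,e^{-D/(2b)}e^{C_3t/b^2}\psi-\frac{ct}D ,
\]
since this inequality holds at $t=0$. At time $t_1$ there is a point with $|x|\le Cb$, and there
\[
\tilde H\le CD^{1+3\delta}+CD^{-1-\delta}e^{-D^{-\delta}/2}-cD^{1+2\delta}.
\]
The right side is negative for $D$ small, which contradicts convexity.
\end{proof}

\begin{rem}
Theorem \ref{sharp} concerns the loss of convexity. Some lower bound on $\lambda_1$ is also necessary for the convergence to a sphere. In a closed hyperbolic manifold, the tube of small radius $s$ about a simple closed geodesic is stationary for both flows and is not a sphere. It is strictly convex, with $\lambda_1=\tanh s$ comparable to $V_0^{1/n}$. So, for convergence alone, the exponent $\frac1{n+1}$ of the volume cannot be raised beyond $\frac1n$. We do not know the best exponent in this range.
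\end{rem}

\end{document}
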